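\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Linear manifolds in meromorphic strata]{Linear manifolds in hyperelliptic components of meromorphic strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed $\bR$-linear manifolds of every dimension in the hyperelliptic components of strata of meromorphic differentials, without assuming that they are algebraic. In dimension at least two, each is a Hurwitz space of covers of a stratum or of a zero residue locus. In particular they are all algebraic. This extends the classification of the algebraic ones of dimension two by M\"oller and Mullane.
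\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{linear manifold} in a stratum of abelian differentials we mean an irreducible closed complex analytic subset that is locally, in period coordinates, a finite union of linear subspaces defined over~$\bR$. In holomorphic strata these are the $\GL_2^+(\bR)$-orbit closures \cite{EM,EMM}, and they are algebraic by a theorem of Filip \cite{Fil}. In the holomorphic hyperelliptic components of genus at least three, Apisa \cite{Api1,Api2} showed that all those of dimension greater than two are loci of branched covers.

Linear manifolds in meromorphic strata appear in the boundary of orbit closures \cite{BDG}. They need not be algebraic, by an example of Bakker and Mullane \cite[Appendix]{MM}. Those that are both algebraic and two-dimensional are called \emph{Teichm\"uller curves}. M\"oller and Mullane \cite[Theorem~1.1]{MM} proved that every Teichm\"uller curve in a hyperelliptic component is \emph{obvious}, meaning that it is cut out of a Hurwitz space by residue conditions. In this paper we remove both the hypothesis on the dimension and the hypothesis of algebraicity.

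A hyperelliptic component of a meromorphic stratum consists of the canonical double covers $(X,\omega)$ of the quadratic differentials
\[
q=\frac{z^{n-2}\,dz^2}{P(z)},\qquad \deg P=k,\qquad n=k+h,
\]
where $k$ and $h\ge0$ are fixed and $P$ has simple non-zero roots. We denote it by $\cH(k,h)$. It has dimension~$k$, and the poles of $\omega$ are simple exactly when $h=0$.

For a common divisor $d$ of $k$ and $h$, let $\cH_d$ be the locus where $P$ is a polynomial in $z^d$. It consists of degree $d$ covers of surfaces in $\cH(k/d,h/d)$. If $h/d$ is even, these surfaces have two poles, and we let $\cH_d^0\subset\cH_d$ be the locus where their residues vanish. Finally, for $h=0$ and $k$ even, let $\cP_D$ be the locus where $\omega$ is a constant multiple of $df/f$ for a function $f$ of degree~$D$. Our main result is:

\begin{theorem}\label{thm:main}
Every linear manifold of dimension at least two in a hyperelliptic component of a meromorphic stratum is obvious. More precisely, those in $\cH(k,h)$ are exactly
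\begin{itemize}
\item[(i)] the loci $\cH_d$ with $k/d\ge2$, of dimension $k/d$,
\item[(ii)] the loci $\cH_d^0$ with $k/d\ge3$ and $h/d$ even and positive, of dimension $k/d-1$,
\item[(iii)] for $h=0$ and $k$ even, the irreducible components of the loci $\cP_D$, of dimension two.
\end{itemize}
\end{theorem}

A linear manifold of dimension one is a $\bC^*$-orbit. Hence the conclusion of Filip's theorem holds in these components:

\begin{cor}\label{cor:alg}
Every linear manifold in a hyperelliptic component of a meromorphic stratum is algebraic. If the poles are not simple, the component contains finitely many linear manifolds of dimension at least two, and at most two Teichm\"uller curves.
\end{cor}

The proof in \cite{MM} rests on the description in \cite{BDG} of the boundary of an algebraic linear manifold, which is not available here. We argue directly that the analytic continuation of a non-obvious linear subspace accumulates inside the stratum. The possibility of such an argument is raised in \cite[Section~1]{MM}. Twisting along cylinders produces infinitely many local branches, but these may leave every compact set because some saddle connections become short. Our main tool, Proposition~\ref{prop:criterion}, makes the short saddle connections long again while keeping the branches distinct. It also allows an induction on the dimension.

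We take from \cite{MM} the two basic paths in a linear manifold, complex conjugation and coordinate dancing. The idea of recovering a covering structure from two degenerations comes from Apisa and Wright \cite{AW}.

The setting cannot simply be enlarged. The example of Bakker and Mullane is obtained from $\cH(2,1)$ by adding two marked points, and Benirschke \cite{Ben} constructed infinitely many non-obvious Teichm\"uller curves in genus zero strata. We do not enumerate the components of $\cP_D$, and we do not treat equations with non-real coefficients.

\section{Obvious linear manifolds}\label{sec:obvious}

This section sets up a combinatorial description of linear manifolds in $\cH(k,h)$ and identifies the obvious ones in these terms. We write $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Cylinders have finite area unless stated otherwise.

\subsection{Components of strata}

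By \cite{Boi}, a hyperelliptic component has zeros of orders $\{m,m\}$ or $\{2m\}$ and poles of orders $\{-p,-p\}$ or $\{-2p\}$. It equals $\cH(k,h)$, where $n-2$ is $2m$ or $2m-1$ and $h$ is $2p-2$ or $2p-1$, respectively. We allow all $k\ge2$ and $h\ge0$, treating $z=0$ as a marked point if $n=2$. We pass freely between $(X,\omega)$ and $(\mathbb P^1,q)$. On the sphere we call $0$ \emph{the zero}, $\infty$ \emph{the pole}, and the roots of $P$ the \emph{fold points}.

In any direction the surface decomposes into half-planes, infinite \emph{strips} of finite width, finite or half-infinite cylinders, and minimal components \cite[\S11]{Str}. A non-critical trajectory with an end at the pole lies in a half-plane or a strip. It lies in a strip if it crosses a saddle connection.

A trajectory in a strip separates the sphere. On the side away from the zero, the boundary of the strip contains only fold points, so it is folded onto itself at a single one. Thus the strips correspond to the fold points whose trajectory runs into the pole, and each lifts to a single strip in~$X$.

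\subsection{Boissy's presentation in hyperelliptic components}

A \emph{pattern} is a cyclic sequence of $n$ symbols. Of these, $h$ are equal to $\infty$ and the other $k$ are called \emph{letters}. The symbols $\infty$ cut the pattern into $h$ \emph{runs} of letters, possibly empty. For $h=0$ there is one cyclic run.

Let $x,y\in\bR^k$ with $x>0$, that is, with all $x_j>0$. For each run draw the broken line with edges $x_j+iy_j$ from left to right, extend it by two horizontal rays, and take the domain above it. Fold each edge onto itself by the half-turn about its midpoint. Glue the right ray of each domain to the left ray of the next by a half-turn. For $h=0$ use instead the half-infinite cylinder above the periodic broken line. We denote the resulting surface of $\cH(k,h)$ by $S(x,y)$. The edges lift to saddle connections invariant under the hyperelliptic involution. They form a basis of the relative homology, with periods $x_j+iy_j$.

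This is the presentation of \cite[Section~3.3]{Boi}, divided by the involution. Every surface without vertical saddle connections has a unique such presentation. Indeed, it consists of $k$ vertical strips and $h$ vertical half-planes, each occupying an angle $\pi$ at the zero, and the pattern records their cyclic order.

We also allow vertical edges. Call $(x,y)$ \emph{admissible} if $x\ge0$, $x\neq0$, no edge is zero, and no vertical edge pointing down is directly followed by a vertical edge pointing up. Then all corners have positive angle, and $S(x,y)$ is still a surface in $\cH(k,h)$.

\subsection{Sheets, leaves and moves}

A \emph{sheet} is a pattern together with a linear subspace $V\subset\bR^k$ of dimension $r\ge2$ that contains a positive vector. We regard the letters as linear forms on $V$, and call two of them \emph{parallel} if they are proportional. The \emph{surfaces of the sheet} are the $S(x,y)$ with $x,y\in V$ and $x>0$. With $S(x,y)$ they include its complex conjugate $S(x,-y)$.

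Let $X$ be a surface of the sheet, and let $g\in\GL_2^+(\bR)$ be such that $gX$ has no vertical saddle connection. The letters of $gX$ are related in homology to those of $X$ by a matrix $A\in\GL_k(\bZ)$. Then $AV$, with the pattern of $gX$, is again a sheet. We say that it arises by a \emph{change of direction}. It depends only on the direction that $g$ makes vertical, and it is locally constant in that direction. So we may always take $g=u_t$, with $t$ anywhere in some open interval. A \emph{leaf} is an equivalence class of sheets under repeated changes of direction.

\begin{lemma}\label{le:closed}
Let $M\subset\cH(k,h)$ be a linear manifold of dimension $r\ge2$. There is a leaf of dimension $r$ all of whose surfaces lie in $M$. No sequence of pairwise distinct sheets of this leaf, with a common pattern, converges to a sheet.
\end{lemma}

\begin{proof}
Being closed and $\bR$-linear, $M$ is $\GL_2^+(\bR)$-invariant. A local branch of $M$ at a surface without vertical saddle connections defines a sheet. The pairs $(x,y)$ of a sheet form a convex set, so by the identity theorem all its surfaces lie in $M$. By invariance the same holds for the whole leaf. If distinct sheets converged to a sheet containing $x>0$, then infinitely many branches of $M$ would meet every neighborhood of $S(x,0)$.
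\end{proof}

The following rule is a case of the usual flip of a strip decomposition, compare \cite{BS}. Adding a linear form to the symbol $\infty$ leaves it unchanged.

\begin{lemma}\label{le:move}
Let $V$ be a sheet and let $0\ne x\in V$ satisfy $x\ge0$, with zero set $J$. Let $y\in V$ be negative on $J$. For each maximal block $\ep_1,\dots,\ep_m$ of consecutive letters of $J$, followed by the symbol $s$, make the replacement
\[
(\ep_1,\dots,\ep_m,\ s)\ \longmapsto\ \bigl(s+2(\ep_1+\dots+\ep_m),\ -\ep_1,\dots,-\ep_m\bigr).
\]
The result is a sheet of the same leaf, whose letters are positive on $x+ty$ for small $t>0$. The same holds for the mirror image of this replacement.
\end{lemma}

\begin{proof}
The pair $(x,y)$ is admissible, and $u_{-t}S(x,y)=S(x-ty,y)$ is a surface of the sheet. In $u_tS(x,y)$ the edges in $J$ point down and slightly to the left. We correct this by cutting and pasting.

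If $s$ is a letter, the triangle spanned by $\ep_m$ and $s$ lifts to a cylinder of circumference $\ep_m+s$. A twist presents the same cylinder by the triangle spanned by $s+2\ep_m$ and $-\ep_m$. If $s=\infty$, cut off the horizontal half-strip to the right of $\ep_m$ and attach it to the next domain, whose run then starts with $-\ep_m$. Repeat with $\ep_{m-1},\dots,\ep_1$. In the end all edges point to the right. For the mirror image use $u_{-t}S(x,-y)$.
\end{proof}

We call these operations \emph{right} and \emph{left moves}, and say that the block \emph{passes}~$s$. To \emph{follow the path $x+ty$} from a positive vector $x$ means to increase $t$ and to make a move whenever some letters reach zero. With right moves this yields the presentations of the surfaces $u_tS(x,y)$.

An \emph{extreme class} $J$ is the set of all letters on an extreme ray of the cone in $V^*$ generated by the letters. It is the zero set of some $x\ge0$ in $V$, so it can be moved, and it is again extreme after the move. Repeating the right move is our version of the \emph{dance} of \cite{MM}. At each step every block of $J$ advances by one symbol. The other symbols keep their cyclic order and change only by multiples of the letters in~$J$.

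\subsection{The obvious examples}

A sheet is \emph{cyclic of order $d$} if its pattern is invariant under the shift by $n/d$ and one of the following holds:
\begin{itemize}
\item $V$ is the space of all shift-invariant vectors;
\item $h/d$ is even and positive, $k/d\ge3$, and $V$ is the hyperplane $\sum\pm\ell_j=0$ in this space. The sum runs over the letters $\ell_j$ of one period and the sign changes at each $\infty$. We then speak of \emph{residue type}.
\end{itemize}
In a cyclic sheet letters in different orbits are not parallel. So each extreme class is a single orbit, consisting of $d$ equal letters, no two of them adjacent.

A sheet is \emph{exceptional} if $r=2$, $h=0$, $k$ is even and $V$ contains $(1,-1,\dots,1,-1)$. In this case $X$ has two zeros, and every invariant saddle connection joins them. The alternating vector is the cohomology class that vanishes on closed loops and takes the values $\pm1$ on paths between the two zeros. Hence being exceptional is a property of the leaf.

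\begin{prop}\label{prop:obvious}
The loci listed in Theorem~\ref{thm:main} are algebraic linear manifolds of the stated dimensions. The sheets of $\cH_d$ and $\cH_d^0$ are exactly the cyclic sheets of order~$d$. In particular, being cyclic is a property of the leaf.
\end{prop}

\begin{proof}
A surface lies in $\cH_d$ if and only if $q$ is invariant under $z\mapsto e^{2\pi i/d}z$. This means that its presentation is invariant under the shift by $n/d$. The quotient is presented by one period, and for even $h/d$ the loop around a pole has period $\sum\pm\ell_j$. This identifies the sheets. Both loci are algebraic, and $\cH_d$ is clearly irreducible.

For the irreducibility of $\cH_d^0$ we show that its sheets form one leaf. We may assume $d=1$. A sheet is a distribution of the letters among the runs in which both signs occur. A letter is extreme as soon as another letter has the same sign, and then it can dance to any run. Keep two letters of opposite signs fixed and move a third one to the first run. This frees one of the two, which we move to the second run. All remaining letters can now be moved to the first run.

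Finally, $\cP_D$ is a Hurwitz space. It is cut out by the closed condition that all absolute periods lie in $\frac RD\bZ$, where $R$ is the period around a pole. This leaves $R$ and one relative period free.
\end{proof}

\section{Leaves of dimension two}\label{sec:two}

In this section $\cL$ is a leaf of dimension two. Let $a(\cL)$ be the largest number of strips parallel to a cylinder, over all surfaces of $\cL$. We treat the cases $a(\cL)=0$ and $a(\cL)>0$ separately.

\subsection{Cylinders and strips}

Two consecutive edges form a \emph{valley} if the second has larger slope than the first.

\begin{lemma}\label{le:valley}
Let $\ell_1,\ell_2$ be adjacent non-parallel letters of a sheet with basis $x>0$ and $y$. They form a valley in one of the surfaces $S(x,\pm y)$, and that surface has a cylinder of circumference $\ell_1+\ell_2$. If $\ell_1$ is preceded by a parallel letter $\ell_0$, it also has a cylinder of circumference $\ell_0+2\ell_1+\ell_2$, which is not parallel to the first. The mirror statement holds as well.
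\end{lemma}

\begin{proof}
The segment from the midpoint of $\ell_1$, or of $\ell_0$, to the midpoint of $\ell_2$ lies in the domain. It joins two fold points, so it lifts to a closed regular geodesic.
\end{proof}

\begin{lemma}\label{le:strips}
Let $X=S(x,y)$ with $x>0$.
\begin{itemize}
\item[(a)] If $X$ has no horizontal strip, then $y$ has sum zero on every run. If moreover $h>0$, the partial sums of $y$ along each run are at most zero.
\item[(b)] Let $E$ be a non-empty proper set of letters, and suppose that $y$ has sum zero on every maximal string of consecutive letters outside $E$. If $x_j>2|t|\sum_i|y_i|$ for all $j\in E$, then $X$ has more than $|E|$ strips in the direction $(t,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $h>0$. If a vertex is higher than one of the two ends of its run, then horizontal trajectories coming from the pole cross an edge, and so there is a strip. If $h=0$ and $\sum y_j\ne0$, horizontal trajectories spiral into the pole, and there are no half-planes.

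(b) Consider lines in the direction $(t,1)$, unrolling the domain if $h=0$. By the inequality, the line through the midpoint of an edge in $E$ meets the broken line nowhere else. So this fold point has a strip. As we move away from the midpoint, the upward rays from the edge stay disjoint from the rest of the broken line until one of them meets a vertex. Hence this strip crosses no other edge.

Now take a maximal string outside $E$. Its two ends are joined by a horizontal segment. A line through an interior point of this segment misses the two neighboring edges or rays. It cannot cross the lines through the midpoints of those edges. So it meets the broken line only in the string. A generic such line gives a trajectory from the pole that crosses an edge outside $E$, and hence a further strip.
\end{proof}

\subsection{No strips parallel to cylinders}

The next proposition is essentially the combinatorial part of the classification in \cite{MM}, whose argument we follow for $h=0$. We give a complete proof because our leaves are not known to be algebraic.

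\begin{prop}\label{prop:azero}
Suppose $a(\cL)=0$. Then $\cL$ is exceptional if $h=0$, and cyclic if $h>0$.
\end{prop}

\begin{proof}
Fix a sheet and let $w$ be a circumference given by Lemma~\ref{le:valley}. We can make this cylinder horizontal by choosing $y\in\ker w$. By Lemma~\ref{le:strips}(a), the sum of every non-empty run is parallel to $w$. So all these circumferences are parallel, and the three-letter configuration of Lemma~\ref{le:valley} does not occur. For $h=0$ it follows that no two adjacent letters are parallel and that $y_j+y_{j+1}=0$ for all $j$. So the sheet is exceptional.

Let $h>0$, and suppose the sheet has adjacent non-parallel letters. Choose the sign of $y\in\ker w$ so that they form a valley. There is no valley in $S(x,-y)$, since otherwise Lemma~\ref{le:strips}(a) would give $y=0$. Hence every run either has $y=0$ or is a \emph{pair} of letters with $y$-values $(-c,c)$, where $c>0$.

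Every pair meets each of the two extreme classes. Otherwise we could let that class dance to the place in front of the pair. This would produce a run with at least three letters, not all parallel, which we have just excluded in every sheet. We conclude:
\begin{itemize}
\item[$(*)$] If a sheet of $\cL$ has adjacent non-parallel letters, then its two extreme classes are matched in pairs. All pairs are proportional to each other, and all other letters are parallel to the sum of a pair.
\end{itemize}

Let an extreme class $J$ dance, starting at a moment when one of its letters is followed by a letter outside $J$. Number the symbols outside $J$ by $\bZ/m$, and let $K\subset\bZ/m$ be the set of letters among them. Let $B\subset\bZ/m$ be the set of successors of the letters in $J$. After $t$ moves this set is $B+t$.

Call $t$ a \emph{contact} if $B+t$ meets $K$. At a contact, $(*)$ says that $B+t$ is a class of parallel letters in $K$, and that its complement in $K$ is empty or a second such class. The next move replaces the letter $\ell$ of each pair $(\ep,\ell)$ by $\ell+2\ep$. These letters are parallel to each other and not to $\ep+\ell$. So the partition of $K$ into parallel classes never changes. Therefore every translate of $B$ that meets $B$ equals $B$. Thus $B$ is a coset of a subgroup $G$, and $K$ consists of one or two cosets.

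Modulo the span of $J$, write the letter $i\in K$ as $c_i\varphi$ with $c_i>0$ and $\varphi$ fixed. Compare the proportional pairs at the contacts $t$ and $t+g$, for $g\in G$. This shows that $c_{i+g}/c_i$ is constant on $B+t$. The product of these ratios over $B+t$ is one, so the constant is one. Hence the letters in each coset are equal, and so are the letters in $J$. The sequence of symbols is therefore periodic, with two or three letters in each period. With two letters the sheet is cyclic.

With three letters, a period contains a pair $(\ep,\alpha)$ and a letter $\beta=\lambda(\ep+\alpha)$ with $\lambda>0$. The next contact, $j$ moves later, pairs $(-1)^j\ep$ with $\beta$. By $(*)$, the letter $\alpha+2\ep$ is then parallel to $\beta+(-1)^j\ep$. This forces $\lambda=1$ and $j$ even. So an odd number $j-1$ of symbols $\infty$ lies between $\alpha$ and $\beta$. Starting from the new contact, the same holds between $\beta$ and the next $\alpha$. The relation $\ep+\alpha-\beta=0$ is thus the residue condition.
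\end{proof}

\subsection{Strips parallel to a cylinder}

For Teichm\"uller curves the case $a(\cL)>0$ is excluded in \cite{MM} by means of \cite{BDG}. We study it directly. A direction that realizes the maximum $a(\cL)$ has a very simple structure.

\begin{lemma}\label{le:zigzag}
Suppose $a=a(\cL)>0$. There are a pattern, a vector $y$, a set $E$ of $a$ letters, and vectors $x_N>0$ for an unbounded set of $N>0$, such that each $\langle x_N,y\rangle$ is a sheet of $\cL$ and the following hold.
\begin{itemize}
\item[(a)] For $j\in E$ we have $y_j>0$ and $x_{N,j}=Ny_j+O(1)$. The other $x_{N,j}$ are bounded.
\item[(b)] Each maximal string of letters outside $E$ is either \emph{flat}, with $y=0$, or a \emph{zigzag}, with $y=(-c,c,\dots,-c,c)$ for some $c>0$. There is at least one zigzag.
\end{itemize}
\end{lemma}

\begin{proof}
Rotate a surface of $\cL$ so that it has a horizontal cylinder and $a$ horizontal strips, and work on the double cover $X$. Each boundary line of a horizontal strip or half-plane consists of a left ray, a finite chain of saddle connections (possibly a point), and a right ray. Let $Y$ be the compact complement of the strips, the half-planes and these rays. Let $L$ be the total length of the chains on the lower boundaries of the strips and half-planes. Since $Y$ contains a cylinder, $L>0$.

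There is $t_0$ such that on $u_tX$ with $t\ge t_0$, the upper chain of each horizontal strip lies entirely to the right of its lower chain. The gap between them defines a vertical strip. If the horizontal strip has height $y_j$, this vertical strip is crossed by a saddle connection of period $ty_j+O(1)+iy_j$. We call these $a$ saddle connections the \emph{long} letters, and they form the set $E$.

A vertical trajectory that meets only left rays, or only right rays, bounds a half-plane. So all other vertical strips meet $Y$. An upward trajectory leaving $Y$ meets only left rays afterwards and never returns. Thus the other vertical strips have total width exactly~$L$. When $u_tX$ has no vertical saddle connection, we call their letters \emph{short}.

In particular $u_tX$ has more than $a$ vertical strips, and hence no vertical cylinder. After enlarging $t_0$, the same holds for $t\le-t_0$. Suppose a cylinder on $u_tX$, with $t>t_0$, has circumference $\xi+i\eta$ with $|\xi|\le2L$ and $\eta\ne0$. It is vertical on some $u_{t'}X$, so $|t'|<t_0$, and its length there is $|\eta|\le2L/(t-t_0)$. For large $t$ this is impossible by compactness. So for large $t$, every cylinder of $u_tX$ that Lemma~\ref{le:valley} produces from short letters is horizontal.

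Now follow $u_tX$ by right moves, starting at a large $t$. Only short letters reach zero. The sum of the $y$-values of the short letters is the derivative of their total width, so it is always zero. A block that passes a short letter leaves this sum unchanged, while a block that passes a long letter or $\infty$ increases it. So every block passes a short letter, with which it forms a valley just before the move. By the previous paragraph the block is a single letter, and the two letters have $y$-values $(-c,c)$.

Such a move preserves these $y$-values and the sum of the two $x$-values. So the pattern and the vector $y$ remain constant, and the times of the moves do not accumulate. Each short letter with $y_j<0$ eventually reaches zero, so it starts such a pair. Each short letter with $y_j>0$ ends one, since it stays bounded. There is at least one pair, because the two fold points of a horizontal cylinder are not joined to the zero horizontally. Writing $u_NX=S(x_N,y)$, we obtain (a).

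Suppose two adjacent short letters have $y_j+y_{j+1}\neq0$. Their $y$-values are of the form $(0,-c)$, $(c,0)$ or $(c,-c')$, so they are not parallel. They give a cylinder on one of $S(x_N,\pm y)$, in a direction $(t,1)$ with $t$ bounded independently of $N$. For large $N$, Lemma~\ref{le:strips}(b) gives more than $a$ strips in this direction. This contradiction proves (b).
\end{proof}

We next turn the zigzags into long letters. The outcome is described by the following notion, which we need in every dimension.

\begin{definition}\label{def:deg}
A \emph{degeneration} of a leaf consists of pairwise distinct sheets $V_N$ of the leaf with a common pattern, a set $T$ of letters, and vectors $x_N,y_N\in V_N$ such that
\begin{itemize}
\item $x_N>0$, and $y_N$ vanishes on $T$;
\item $x_N$ and $y_N$ converge to linearly independent vectors $x$ and $y$, and the zero set of $x$ is exactly $T$;
\item the \emph{limit sheet} $\langle x,y\rangle$, with $T$ deleted from the pattern, is not exceptional.
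\end{itemize}
The leaf \emph{accumulates} if it has a degeneration with $T=\emptyset$.
\end{definition}

An extreme class is \emph{separated} if each of its letters is followed by at least two symbols outside the class.

\begin{prop}\label{prop:apos}
Let $\cL$ be a leaf of dimension two.
\begin{itemize}
\item[(a)] If $a(\cL)>0$, then $\cL$ has a degeneration.
\item[(b)] If $\cL$ is not exceptional, it has a sheet in which both extreme classes are separated.
\end{itemize}
\end{prop}

\begin{proof}
If $a(\cL)=0$ and $\cL$ is not exceptional, then $\cL$ is cyclic with $h>0$. So $n/d\ge3$ and (b) holds.

Suppose $a(\cL)>0$ and take the data of Lemma~\ref{le:zigzag}. Let $2m$ be the largest length of a zigzag and fix a small $\delta>0$. We follow the path $x_N+ty$ in $m$ rounds. Round $i$ has duration $\delta^iN+O(1)$, chosen so that all letters are positive at its end. It uses left moves for odd $i$ and right moves for even~$i$.

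Consider a zigzag in the first round. Its first letter reaches zero after a bounded time and passes the long letter or $\infty$ on its left. From then on it grows with speed~$c$. The last letter grows with speed $c$ throughout. The letters in between form pairs with $y$-values $(c,-c)$. A left move within such a pair preserves these values and the sum of the $x$-values. Flat strings are untouched.

At the end of the round the two outer letters have size $c\delta N+O(1)$, and from now on we count them as long. What remains is the mirror image of a shorter zigzag. The second round is the mirror image of the first, and so on. A long letter is passed at most once in each round, so all $y$-values are bounded independently of $\delta$ and $N$. For small $\delta$, every long letter therefore stays larger than a positive multiple of $N$. This justifies the description just given.

Before the last round, every remaining zigzag has two letters. These zigzags are oriented alike, and no two are adjacent. For large $N$, the letters that reach zero first as $t$ increases or decreases lie in these zigzags. So one extreme class consists of first letters of zigzags and the other of second letters. Both are separated, which proves (b).

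After the last round we have a pattern and a vector $y^*$, both independent of $N$ and $\delta$, and positive vectors $x_N^*$. The vectors $x_N^*/N$ converge to a vector $x^*$ whose zero set $T$ consists of the flat letters. The vector $y^*$ vanishes on $T$. The two letters of a zigzag of the last round both have $y^*$-value $c$, and their values on $x_N^*$ differ by a bounded non-zero amount. So their difference vanishes on $\langle x^*,y^*\rangle$ but not on $\langle x_N^*,y^*\rangle$.

As $\delta\to0$, the vector $x^*$ tends to the vector $x^0$ that equals $y$ on $E$ and vanishes elsewhere. The vectors $x^0$ and $y^*$ are independent, hence so are $x^*$ and $y^*$ for small $\delta$. The sheets $\langle x_N^*,y^*\rangle$ thus converge to a plane different from all of them, and a subsequence is pairwise distinct.

It remains to check that the limit sheet is not exceptional when $h=0$. Moves then preserve the sum of the letters. So $y^*-x^0$ spans the vectors of sum zero in $\langle x^0,y^*\rangle$. Take a zigzag of maximal length. The letter of $E$ on its left is passed only in the first round, since in later rounds only former members of zigzags are passed. On this letter $y^*-x^0$ has the value $-2c$. On the two letters of the zigzag that remained for the last round it has the value $c$. So $\langle x^0,y^*\rangle$ contains no vector with entries $\pm1$ outside $T$. The same then holds for $\langle x^*,y^*\rangle$ if $\delta$ is small.
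\end{proof}

\section{A non-existence criterion}\label{sec:criterion}

The surfaces of a degeneration with $T\neq\emptyset$ leave every compact subset of the stratum. Nevertheless we have the following result, which by Lemma~\ref{le:closed} rules out the leaf.

\begin{prop}\label{prop:criterion}
A leaf of any dimension that has a degeneration accumulates.
\end{prop}

We first show that changes of direction are stable under the insertion of short horizontal edges.

\begin{lemma}\label{le:perturb}
Fix a pattern and a set $T$ of letters. Let $(x_N,y_N)\to(x,y)$, where $x_N>0$ and both $y_N$ and $x$ vanish on $T$. Suppose that $(x,y)$ is admissible after deleting $T$. Put $X_N=S(x_N,y_N)$ and $X=S(x,y)$. For every $t$ outside a countable set, the following holds along a subsequence.

The surfaces $u_tX_N$ have a common pattern, and their letters are obtained from those of $X_N$ by a matrix $A$ independent of $N$. The letters in $T$ remain letters. Deleting them gives the pattern of $u_tX$, and reducing $A$ modulo them expresses the letters of $u_tX$ in the edges of $X$.
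\end{lemma}

\begin{proof}
Choose $t$ so that none of $u_tX$ and $u_tX_N$ has a vertical saddle connection. Let $\gamma_i$ be the trajectory of $X_N$ through the $i$-th fold point in the direction made vertical by $u_t$. On the double cover, $\gamma_i$ crosses the $i$-th new letter once and no other new letter. So the entries of $A^{-1}$ are the intersection numbers of the old letters with the $\gamma_i$.

Let $i\notin T$. The corresponding trajectory of $X$ avoids the zero, crosses finitely many edges and then runs into the pole. For large $N$, the trajectory $\gamma_i$ crosses the same edges and no edge in $T$. These trajectories also reach the pole in the same order as on $X$.

Let $i\in T$. Let $Y_N$ be the surface obtained from $X_N$ by replacing every letter outside $T$ by $\infty$. It is a union of horizontal half-planes with the edges in $T$ on their boundaries. The corners of $X$ have positive angles and its edges have positive lengths. Hence there is $\rho>0$ such that, for large $N$, the $\rho$-neighborhoods of the union of the edges in $T$ are isometric in $X_N$ and $Y_N$. To see this, make each other edge horizontal near the zero by moving a sector from one of its sides to the other.

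In $Y_N$, a non-horizontal trajectory from a fold point runs straight into a half-plane. So $\gamma_i$ leaves the $\rho$-neighborhood without meeting an edge in $T$ again, after boundedly many crossings with the other edges. At that moment its distance from a separatrix of $X$ issuing from the zero tends to $0$ as $N\to\infty$. It follows this separatrix into the pole.

Thus $A^{-1}$ is a bounded integer matrix, and it is constant along a subsequence. An edge $j\in T$ meets only $\gamma_j$, and does so once. Its period is positive, so it is the $j$-th new letter. The remaining claims follow from the case $i\notin T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Given a degeneration with $T\ne\emptyset$, we construct one with smaller $T$. We pass to subsequences without comment. Each step applies to $V_N$ an invertible matrix independent of $N$, so the sheets remain pairwise distinct. We may always replace $y_N$ by $-y_N$.

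\smallskip\noindent\textbf{Separating.}
Let $W=\langle x,y\rangle$ be the limit sheet. The bases of $W$ with a given orientation and positive first vector form a connected set. So every surface of $W$ with non-collinear periods lies in the $\GL_2^+(\bR)$-orbit of $S(x,y)$ or $S(x,-y)$. Surfaces with collinear periods give no new sheets. Hence every change of direction of $W$ is realized by $u_tS(x,\pm y)$ for all $t$ in some open interval.

By Lemma~\ref{le:perturb}, the sheets $AV_N$ with the vectors $A(x_N\pm ty_N)$ and $\pm Ay_N$ form a degeneration with the same $T$, whose limit is the new sheet. So we may replace $W$ by any sheet of its leaf. By Proposition~\ref{prop:apos}(b) we may assume that both extreme classes of $W$ are separated. After adjusting the sign of $y$, the path $x+ty$ leaves the positive cone of $W$ at a time $t_0>0$. At that time a separated class $K$ reaches zero.

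\smallskip\noindent\textbf{Dancing.}
Suppose that in the full pattern no letter of $K$ is directly followed by a letter of $T$. Follow $x_N+ty_N$ by right moves up to a fixed time slightly after $t_0$. The letters in $T$ stay constant. Each letter of $K$ passes its right neighbor at time $t_0+o(1)$, and no other letter reaches zero. After reversing the sign of $y_N$ we are in the same situation as before, with each letter of $K$ advanced by one symbol. After finitely many such steps, some letter of $K$ is directly followed by a letter of~$T$.

\smallskip\noindent\textbf{Passing a short letter.}
Follow $x_N+ty_N$ again. Stop just after the first moment at which a letter of $K$ passes a letter of $T$. This happens at time $t_0+o(1)$. Up to then only letters of $K$ have reached zero, each at most once. So the new coordinates $x_N'>0$ and $y_N'$ converge to independent vectors $x'$ and $y'$, and the zero set of $x'$ is $K\cup T$. Let $T'\subsetneq T$ consist of the letters that have not been passed. Then $y_N'$ vanishes on~$T'$.

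Now conjugate. We claim that $(x',-y')$ is admissible after deleting $T'$. Let $\alpha\in K$ have original $y$-value $-c<0$. If $\alpha$ has not passed a letter of $T$, it contributes a single vertical edge. If it has passed $\tau\in T$, it contributes the two vertical edges $(\tau+2\alpha,-\alpha)$. On these $-y'$ takes the values $(2c,-c)$, so the first points up and the second down. The contributions of different letters of $K$ are not adjacent, because $K$ was separated and each of its letters has passed at most one symbol. This proves the claim.

Apply Lemma~\ref{le:perturb} to $(x_N',-y_N')$ and $T'$. The resulting sequence has the first two properties of Definition~\ref{def:deg}, with $T'$ in place of $T$. Every vector in $\langle x',y'\rangle$ takes values in the ratio $-2:1$ on the invariant saddle connections $\tau+2\alpha$ and $-\alpha$. So none takes the values $\pm1$ on both, and the new limit sheet is not exceptional.
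\end{proof}

\section{Leaves of higher dimension}\label{sec:higher}

Let $V$ be a sheet of dimension $r\ge3$ and let $J$ be an extreme class. Delete $J$ from the pattern and take the subspace of $V$ on which $J$ vanishes. This is a sheet $V_J$ of dimension $r-1$, which we call a \emph{quotient} of $V$. Geometrically, the fold points in $J$ merge with the zero. The quotient does not change while $J$ dances.

\subsection{Passing to quotients}

\begin{lemma}\label{le:lift}
If the leaf of $V_J$ accumulates, then so does the leaf of $V$.
\end{lemma}

\begin{proof}
Let $W$ arise from $V_J$ by a change of direction $u_tS(x,y)$, and choose a positive vector $e\in V$. Apply Lemma~\ref{le:perturb} with $T=J$, $x_N=x+e/N$ and $y_N=y$. It gives a sheet $AV$ in which $J$ is an extreme class with quotient $W$. By iteration, every sheet in the leaf of $V_J$ is a quotient of a sheet in the leaf of~$V$.

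Now lift the sheets of a degeneration with $T=\emptyset$. Along a subsequence the lifts have a common pattern with $J$ in the same position, and so they are pairwise distinct. Extend $x_N$ and $y_N$ by zero on $J$. Add to $x_N$ a positive vector of the lifted sheet that tends to zero. This is a degeneration with $T=J$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Reconstruction from the quotients}

\begin{lemma}\label{le:excquot}
If all quotients of a sheet $V$ are exceptional, then $V$ is cyclic.
\end{lemma}

\begin{proof}
Here $r=3$ and $h=0$. Take three extreme classes $J_1,J_2,J_3$. For each $i$ there is a vector $e_i\in V$ that vanishes on $J_i$ and alternates between $1$ and $-1$ on the other letters. These vectors lie in the plane of vectors of sum zero in $V$, and $e_1,e_2$ are independent. So $e_3=b_1e_1+b_2e_2$.

Evaluating on $J_1$ and $J_2$ gives $|b_1|=|b_2|=1$. Outside $J_1\cup J_2$ the entries of $e_3$ are then even, hence zero. Thus every letter lies in some $J_i$. The letters of one class are equal, since they are positive multiples of each other and some $e_i$ takes the values $\pm1$ on them. Since each $e_i$ alternates, any two of the classes interlace. So the sequence of letters has period three, and $V$ consists of all periodic vectors.
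\end{proof}

\begin{lemma}\label{le:cycquot}
Let $\cL$ be a leaf of dimension $r\ge3$. If all quotients of all its sheets are cyclic, then $\cL$ is cyclic.
\end{lemma}

\begin{proof}
Let $V$ be a sheet of $\cL$. Let $J$ and $J'$ be extreme classes that span a two-dimensional face of the cone of letters. The letters of this face outside $J$ form an extreme class $K$ of $V_J$. So they agree modulo the span of $J$, and they form an orbit of the group $G_J$ of shifts of the cyclic sheet $V_J$. In particular the letters of $J'$ are all equal to one form $\ep'$, and no two are adjacent.

By symmetry the letters of $J$ are equal to one form $\ep$, and no two are adjacent. Any other letter of the face is congruent to $\ep'$ modulo $\ep$ and to $\ep$ modulo $\ep'$. So it equals $\ep+\ep'$. Hence
\begin{equation}\label{eq:diff}
\text{any two letters of $K$ differ by $0$ or $\pm\ep$.}
\end{equation}
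This argument applies to every sheet of $\cL$, so \eqref{eq:diff} remains true while $J$ dances.

\smallskip\noindent\textbf{The symmetry.}
Number the symbols outside $J$ by $\bZ/m$, so that $G_J\subset\bZ/m$. Let $B$ be the set of successors of the letters in $J$. The move at time $t=0,1,\dots$ adds $2(-1)^t\ep$ to the letters in $B+t$. By \eqref{eq:diff}, two equal letters $i,i'\in K$ are always passed simultaneously. So $B$ is invariant under translation by $i-i'$.

Let $H\subset G_J$ be generated by the differences of elements of $J'$. Then $|J'|\le|H|\le|B|=|J|$, and by symmetry we have equality throughout. The edge graph of a polytope is connected, so all extreme classes of $V$ have the same size~$d$.

Since $B$ is a coset of $H$, the class $J$ is an orbit of the shift by $n/d$. This shift induces a generator of $H$ on the remaining symbols. Hence it preserves the pattern and changes each letter by a multiple of $\ep$. In the same way it changes each letter by a multiple of $\ep'$. So it preserves each letter. Thus $V$ is contained in the space of shift-invariant vectors, which has dimension $k'=k/d$.

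\smallskip\noindent\textbf{The orders of the quotients.}
The set $B$ is also invariant under differences of positions of the letters $\ep+\ep'$. So there are at most $d$ such letters, and $|G_J|=|K|$ is $d$ or $2d$.

Suppose it is $2d$, and let $b=m/2d$ be the length of a period of $V_J$. The dance passes the two $H$-cosets in $K$ alternately, at intervals of $b$ moves. Two consecutive passages change the difference between their letters by $2(-1)^t\ep$ and then by $-2(-1)^{t+b}\ep$. By \eqref{eq:diff} these changes cancel, so $b$ is even.

A period of $V_J$ contains $r-1$ letters, or $r$ letters if $V_J$ is of residue type. Therefore
\begin{equation}\label{eq:count}
k'-1\in\{r-1,\,r\}\ \text{ if }|G_J|=d,\qquad
k'-1\in\{2r-2,\,2r\}\ \text{ if }|G_J|=2d.
\end{equation}

Suppose $|G_J|=2d$ for all $J$. Then there is an orbit of letters on each extreme ray and in the interior of each two-dimensional face. So $r+\binom r2\le k'\le2r+1$. Together with \eqref{eq:count} this forces $r=3$ and $k'=7$, with $V_J$ of residue type. A period of $V_J$ then has three letters and an even number of symbols $\infty$. This contradicts the parity of~$b$.

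So $|G_J|=d$ for some $J$, and $k'$ is $r$ or $r+1$. If $k'=r$, then $V$ is cyclic. If $k'=r+1$, then $V$ is a hyperplane $\sum c_j\ell_j=0$ in the space of shift-invariant vectors. By \eqref{eq:count}, every $V_J$ is then of order $d$ and of residue type. So after omitting any one extreme letter, the $c_j$ are proportional to the signs in the residue condition. Since $k'\ge4$, two different extreme letters show that $V$ is of residue type.
\end{proof}

\subsection{Completion of the classification}

\begin{prop}\label{prop:trichotomy}
Every leaf is cyclic, is exceptional, or accumulates.
\end{prop}

\begin{proof}
We use induction on the dimension $r$, for all $k$ and $h$ at once. For $r=2$, combine Propositions~\ref{prop:azero}, \ref{prop:apos}(a) and~\ref{prop:criterion}.

Let $r\ge3$ and suppose the leaf does not accumulate. By Lemma~\ref{le:lift} and induction, every quotient of each of its sheets is cyclic or exceptional. If $r=3$ and $h=0$, all quotients are exceptional, because a two-dimensional cyclic sheet with $h=0$ contains the alternating vector. Then Lemma~\ref{le:excquot} applies. In all other cases no quotient is exceptional, and Lemma~\ref{le:cycquot} applies.
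\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be a linear manifold of dimension at least two, and let $V$ be a sheet of the leaf given by Lemma~\ref{le:closed}. Since $M$ is irreducible, it suffices by Proposition~\ref{prop:obvious} to show that $V$ is a sheet of one of the listed loci. The leaf does not accumulate, so $V$ is cyclic or exceptional. In the cyclic case we are done.

Let $V$ be exceptional. We twist along the cylinders, as in the treatment of simple poles in \cite{MM}. Take $x>0$ in $V$ and $y=(-1,1,\dots,-1,1)$, and put $c_j=x_j+x_{j+1}$ with indices modulo $k$. Follow $x+ty$ by right moves. The vector $y$ and the $c_j$ with odd $j$ are preserved. The odd coordinates of the resulting vector $x(t)$ describe the linear flow $x_j-t$ on the torus $\prod_{j\text{ odd}}\bR/c_j\bZ$.

If this flow is not periodic, there are times $t_N$ with $x(t_N)\to x$ and $x(t_N)\notin x+\bR y$. All these vectors have the same sum, while $y$ has sum zero. So the sheets $\langle x(t_N),y\rangle$ differ from $V$ and converge to it, contradicting Lemma~\ref{le:closed}.

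Hence the $c_j$ with odd $j$ are commensurable, and so they are rational multiples of their sum $\sum_ix_i$. Replacing $y$ by $-y$ gives the same for even $j$. The sums of two consecutive letters generate the absolute homology, and the sum $R$ of all letters is the period around a pole. So on $V$ all absolute periods lie in $\frac RD\bZ$ for some $D$, and $V$ is a sheet of $\cP_D$.
\end{proof}

Corollary~\ref{cor:alg} follows at once. For $h>0$, the only possible Teichm\"uller curves are $\cH_{k/2}$ and $\cH^0_{k/3}$. The first exists exactly when $k$ is even and $k/2$ divides $h$. The second exists exactly when $3$ divides $k$ and $2k/3$ divides~$h$.

\end{document}
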